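\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MIS}{\mathrm{MIS}}

\title{Counting maximal sum-free sets without a structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Cameron and Erd\H{o}s, Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST} showed that $\{1,\dots,n\}$ has $2^{(1/4+o(1))n}$ maximal sum-free subsets. We give a short proof of their theorem. It needs no description of the large sum-free sets, and the only result that it uses without proof is the triangle removal lemma.
\end{abstract}

\section{Introduction}
A \emph{Schur triple} is a solution $(x,y,z)$ of $x+y=z$, where $x=y$ is permitted, and a set of integers containing no Schur triple is \emph{sum-free}. Green~\cite{G-CE} and Sapozhenko~\cite{sap} proved the conjecture of Cameron and Erd\H{o}s that $[n]:=\{1,\dots,n\}$ has $O(2^{n/2})$ sum-free subsets.

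Let $f_{\max}(n)$ count the sum-free subsets of $[n]$ that are maximal under inclusion. Cameron and Erd\H{o}s~\cite{CE} asked whether these are much rarer. \L{}uczak and Schoen~\cite{ls} showed that they are exponentially rarer, and Wolfovitz~\cite{wolf} obtained the bound $f_{\max}(n)\le 2^{3n/8+o(n)}$.

The following construction from~\cite{CE} gives $f_{\max}(n)\ge 2^{\lfloor n/4\rfloor}$. Put $m:=2\lfloor n/2\rfloor$. For each of the $\lfloor n/4\rfloor$ odd numbers $x<m/2$ select either $x$ or $m-x$, and then add $m$. Every set formed in this way is sum-free, while the union of two different ones contains a Schur triple $(x,m-x,m)$. No maximal sum-free set can therefore contain two of them.

Balogh, Liu, Sharifzadeh and Treglown proved that this construction has the right exponent.

\begin{theorem}[\cite{BLST}]\label{thm-main}
We have $f_{\max}(n)=2^{(1/4+o(1))n}$.
\end{theorem}

Their proof combines Green's Fourier-analytic container lemma~\cite{G-CE}, Green's removal lemma~\cite{G-R} and the structure theorem for sum-free sets of Deshouillers, Freiman, S\'os and Temkin~\cite{DFST}. It divides the containers into those that are small, those close to an interval and those close to the odd numbers, and the last class is divided again. The bounds of Moon and Moser~\cite{MM} and of Hujter and Tuza~\cite{HT} on maximal independent sets, and a further bound for almost regular graphs, then handle the resulting cases. With the same tools and a considerably longer argument, the same authors later determined $f_{\max}(n)$ up to a factor $1+o(1)$~\cite{BLST2}; that refinement is not reproved here.

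In this note we give a simpler proof of the upper bound in Theorem~\ref{thm-main}. We keep from~\cite{wolf,BLST} the plan of counting maximal independent sets in link graphs, and we still use a removal lemma. The structure theorem and the classification of containers are replaced by one inequality, obtained by fitting three almost disjoint translates of a set into an interval. The containers come from an elementary argument, and a single bound on maximal independent sets suffices.

\vspace{2mm}
\noindent\textbf{Notation:} For $X\subseteq[n]$ put $X^{\pm}:=X\cup(-X)$ and $X_{\rm low}:=\{x\in X: x\le n/2\}$. If $X$ is sum-free then so is $X^\pm$, since an equation $a+b=c$ in nonzero integers can be rearranged into a Schur triple on $|a|,|b|,|c|$. For a finite set $D\subseteq\mathbb Z$ let
$$r_D(s):=|D\cap(D+s)|$$
be the number of pairs $(v,v+s)$ in $D$. All graphs are simple. We write $|G|$ for the number of vertices of $G$, $N[v]$ for the closed neighbourhood of a vertex $v$, and $\MIS(G)$ for the number of maximal independent sets of $G$.

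\section{Overview of the proof and preliminary results}\label{sec-pre}
\subsection{Proof overview}
We first cover every sum-free set, apart from at most $n^{1/4}$ of its elements, by one of $2^{o(n)}$ \emph{containers} $C$, in which \emph{every} element lies in few Schur triples. We then ask whether $C$ is sum-free. If it is, the exceptional elements are too few to create many triangles in the link graph, and $C$ accounts for at most $2^{|C|/2+o(n)}\le 2^{n/4+o(n)}$ maximal sum-free sets. If it is not, then a single Schur triple in $C$ forces, up to a small error,
$$\frac{|C|}2+\frac{|C_{\rm low}|}8\le \frac n4 .$$
After a few elements have been removed from $C$, the left-hand side is the exponent given by the link graph.

We begin with the containers. Each round of the construction is a step of the graph container method of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{S}. The use of graphs generated by a small part of a sum-free set goes back to Alon~\cite{alon}.

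\begin{lemma}\label{lem-container}
Fix $\eps>0$. For large $n$ there is a family $\cF$ of $2^{o(n)}$ subsets of $[n]$ such that

(i) $r_{C^\pm}(c)\le\eps n$ whenever $c\in C\in\cF$;

(ii) for every sum-free $A\subseteq[n]$ there is $C\in\cF$ with $|A\setminus C|\le n^{1/4}$.
\end{lemma}
\begin{proof}
Let $A\subseteq[n]$ be sum-free. We start with $D:=\{-n,\dots,n\}$, so that $|D|\le 3n$, and shrink $D$ in rounds while keeping $A^\pm\subseteq D$. Call $s\in[n]$ \emph{popular} if $r_D(s)>\eps n$ for the current set $D$. If at most $n^{1/4}$ elements of $A$ are popular, we stop and output
$$C:=\{c\in[n]: c,-c\in D\text{ and $c$ is not popular}\}.$$
This set satisfies (i), as $C^\pm\subseteq D$, and it satisfies (ii) for $A$.

Otherwise let $S$ consist of $\lceil n^{1/4}\rceil$ popular elements of $A$, and put $d:=n^{1/8}$. Choose $T\subseteq A^\pm$ to maximise $|D\cap(T+S)|-d|T|$. Comparison with the empty set gives $|T|\le |D|/d\le 3n^{7/8}$. Define
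$$W:=D\setminus(T+S),\qquad D':=\{v\in W: |(v+S)\cap W|\le d\}.$$
Since $A^\pm$ is sum-free, $A^\pm\subseteq W$. No $a\in A^\pm$ has $|(a+S)\cap W|>d$, or adding $a$ to $T$ would increase the quantity maximised. Hence $A^\pm\subseteq D'$, and we begin the next round with $D'$ in place of $D$.

By the definition of $D'$,
$$\sum_{s\in S}r_{D'}(s)=\sum_{v\in D'}|(v+S)\cap D'|\le 3nd,$$
so some $s\in S$ has $r_{D'}(s)\le 3n^{7/8}\le \eps n/3$. But $r_D(s)>\eps n$, and deleting a point destroys at most two pairs $(v,v+s)$. Thus $|D\setminus D'|\ge\eps n/3$, and we stop after at most $9/\eps$ rounds.

Let $\cF$ be the family of all outputs as $A$ varies. An output is determined by the sets $S$ and $T$ used in each round, and these are subsets of $\{-n,\dots,n\}$ of size at most $3n^{7/8}$. Hence $|\cF|\le 2^{O(n^{7/8}\log n)}$.
\end{proof}

The one external result that we need is the triangle removal lemma of Ruzsa and Szemer\'edi.

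\begin{theorem}[\cite{RS}]\label{thm-triangle}
For every $\eta>0$ there is $\eps>0$ such that any graph on $N$ vertices with at most $\eps N^3$ triangles can be made triangle-free by deleting at most $\eta N^2$ edges.
\end{theorem}

We use it through the following consequence, which is due to Green~\cite{G-R}. The deduction is that of Kr\'al', Serra and Vena~\cite{ksv}.

\begin{lemma}\label{lem-removal}
For every $\delta>0$ there is $\eps>0$ such that any $C\subseteq[n]$ with at most $\eps n^2$ Schur triples has a sum-free subset $B$ with $|C\setminus B|\le\delta n$.
\end{lemma}
\begin{proof}
Take $\eps$ from Theorem~\ref{thm-triangle} with $\eta:=\delta/12$. Join $i<j$ in $[2n]$ when the \emph{length} $j-i$ lies in $C$. This graph has at most $2n\cdot\eps n^2$ triangles, so deleting at most $\delta n^2/3$ edges destroys them all. Let $B$ consist of those $c\in C$ for which fewer than $n/3$ edges of length $c$ were deleted. Then $|C\setminus B|\le\delta n$. If $x+y=z$ in $B$, then fewer than $3\cdot n/3$ of the $n$ triangles $\{i,i+x,i+z\}$ with $i\in[n]$ have lost an edge, a contradiction.
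\end{proof}

\subsection{Maximal independent sets in graphs}
For $T=\emptyset$ the next lemma is the Hujter--Tuza bound~\cite{HT}, and in general it is a weak form of a theorem of Palmer and Patk\'os~\cite{PP}. We prove it by the minimum degree induction of Wood~\cite{wood}, which is also the method of~\cite{PP}.

\begin{lemma}\label{lem-mis}
If $T\subseteq V(G)$ meets every triangle of a graph $G$, then $\MIS(G)\le 2^{|G|/2+|T|/8}$.
\end{lemma}
\begin{proof}
We use induction on $|G|$, the case $|G|=0$ being trivial. Put $M:=2^{|G|/2+|T|/8}$. Suppose that $N[u]\subseteq X\subseteq V(G)$. If $I$ is a maximal independent set with $I\cap X=\{u\}$, then $I\setminus\{u\}$ is a maximal independent set of $G-X$. By induction, the number of such $I$ is at most
\begin{equation}\label{eq-branch}
2^{-|X|/2-|X\cap T|/8}M.
\end{equation}
Let $v$ be a vertex of minimum degree and put $k:=|N[v]|$. Every maximal independent set contains some $u\in N[v]$, and $|N[u]|\ge k$. If $k\ne3$, then \eqref{eq-branch} with $X=N[u]$ gives $\MIS(G)\le k2^{-k/2}M\le M$.

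So let $N[v]=\{v,a,b\}$. If $a$ and $b$ are adjacent, then each of $N[v],N[a],N[b]$ contains the triangle $vab$ and hence meets $T$. This gives $\MIS(G)\le 3\cdot2^{-13/8}M<M$, as $3^8<2^{13}$. If they are not adjacent, note that a maximal independent set contains $v$, or contains $a$, or contains $b$ but not $a$. Applying \eqref{eq-branch} to $N[v]$, $N[a]$ and $N[b]\cup\{a\}$ gives $\MIS(G)\le(2\cdot2^{-3/2}+2^{-2})M<M$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}
The lower bound was proved in the introduction. For the upper bound, fix $\delta>0$, choose $0<\eps\le\delta$ as in Lemma~\ref{lem-removal}, and let $\cF$ be given by Lemma~\ref{lem-container}. For $C\in\cF$, let $g(C)$ be the number of maximal sum-free subsets $A$ of $[n]$ with $|A\setminus C|\le n^{1/4}$. We will show that, uniformly over $C\in\cF$,
\begin{equation}\label{eq-goal}
g(C)\le 2^{(1/4+2\delta)n+o(n)}.
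\end{equation}
This proves the theorem, since $f_{\max}(n)\le\sum_{C\in\cF}g(C)$, $|\cF|=2^{o(n)}$ and $\delta$ is arbitrary.

The counting is done by the following lemma. The link graph in its proof is essentially that of~\cite[Lemma 3.1]{BLST}, and the two facts about its triangles extend observations in the proofs of Lemmas~3.3 and~3.4 of that paper.

\begin{lemma}\label{lem-link}
Let $B\subseteq[n]$ be sum-free and let $R\subseteq[n]\setminus B$. The number of maximal sum-free subsets $A$ of $[n]$ with $A\setminus B=R$ is at most
$$2^{|B|/2+\min\{|R|^3,\ |B_{\rm low}|/8\}}.$$
\end{lemma}
\begin{proof}
We may assume that $R$ is sum-free. The \emph{link graph} $G$ has as its vertices those $v\in B$ for which $R\cup\{v\}$ is sum-free, and distinct vertices $u,v$ are adjacent if $u-v$ or $u+v$ lies in $R^\pm$. Since $B$ is sum-free, a Schur triple in $R\cup B$ involves at most two elements of $B$. So for $I\subseteq B$, the set $R\cup I$ is sum-free exactly when $I$ is an independent set of $G$. The number we want is therefore at most $\MIS(G)$.

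Let $uvw$ be a triangle of $G$. Choose $v'\in\{v,-v\}$ and then $w'\in\{w,-w\}$ so that $u-v'$ and $v'-w'$ lie in $R^\pm$. Their sum $u-w'$ is not in the sum-free set $R^\pm$. As $u$ and $w$ are adjacent, we conclude that
\begin{equation}\label{eq-triangle}
u-v',\quad v'-w',\quad u+w'\ \in R^\pm .
\end{equation}
These three numbers add up to $2u$, so at most $|R^\pm|^3=8|R|^3$ vertices $u$ lie in triangles. Moreover, every triangle meets $B_{\rm low}$. Indeed, if $u,v,w>n/2$, then \eqref{eq-triangle} and $R^\pm\subseteq[-n,n]$ force $v'=v$, then $w'=w$, and finally $u+w\le n$, which is false. Thus some set of at most $\min\{8|R|^3,|B_{\rm low}|\}$ vertices meets every triangle, and Lemma~\ref{lem-mis} applies.
\end{proof}

\subsection{Sum-free containers}
\begin{lemma}\label{lem-free}
If $C\in\cF$ is sum-free, then $g(C)\le 2^{n/4+o(n)}$.
\end{lemma}
\begin{proof}
For any $m\in C$ the sets $C$ and $m-C$ are disjoint. Taking $m=\max C$, both lie in $\{0,\dots,n\}$, so $|C|\le(n+1)/2$. There are $2^{o(n)}$ choices for the set $R:=A\setminus C$, which has size at most $n^{1/4}$. By Lemma~\ref{lem-link} with $B=C$, each choice arises from at most $2^{(n+1)/4+n^{3/4}}$ maximal sum-free sets $A$.
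\end{proof}

\subsection{Containers with a Schur triple}
The remaining case is where Lemma~\ref{lem-container}(i) is needed for each individual element. Popular differences have been used in a related way, to compare dense almost sum-free sets with sum-free ones, by Lev, \L{}uczak and Schoen~\cite{LLS}, Green~\cite{G-CE}, and Green and Ruzsa~\cite{GR}.

\begin{lemma}\label{lem-triple}
If $C\in\cF$ is not sum-free, then $g(C)\le 2^{(1/4+2\delta)n+o(n)}$.
\end{lemma}
\begin{proof}
Let $x+y=z$ in $C$ with $x\le y$, so that $x\le n/2$. The three sets
$$C^\pm,\qquad \big((-C)\cup C_{\rm low}\big)+x,\qquad C-y$$
lie in $\{-n,\dots,n\}$ and have sizes $2|C|$, $|C|+|C_{\rm low}|$ and $|C|$. They are contained in $C^\pm$, $C^\pm+x$ and $C^\pm-y$ respectively. Their pairwise intersections therefore have sizes at most $r_{C^\pm}(x)$, $r_{C^\pm}(y)$ and $r_{C^\pm}(z)$, each of which is at most $\eps n$ by Lemma~\ref{lem-container}(i). Hence
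\begin{equation}\label{eq-key}
4|C|+|C_{\rm low}|\le 2n+1+3\eps n.
\end{equation}

The number of Schur triples in $C$ is $\sum_{c\in C}r_C(c)\le\eps n^2$, so Lemma~\ref{lem-removal} gives a sum-free set $B\subseteq C$ with $|C\setminus B|\le\delta n$. For a set $A$ counted by $g(C)$, the set $R:=A\setminus B$ consists of a subset of $C\setminus B$ and at most $n^{1/4}$ further elements. So there are at most $2^{\delta n+o(n)}$ choices for $R$. By Lemma~\ref{lem-link} and \eqref{eq-key},
$$g(C)\le 2^{\delta n+o(n)}\cdot 2^{|C|/2+|C_{\rm low}|/8}\le 2^{n/4+\delta n+3\eps n/8+o(n)},$$
and the lemma follows because $\eps\le\delta$.
\end{proof}

Lemmas~\ref{lem-free} and~\ref{lem-triple} give \eqref{eq-goal}, and with it Theorem~\ref{thm-main}.

\end{document}
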